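\documentclass[onecolumn,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\RDY}{R_\text{pA}^\text{DY}}
\newcommand{\Rpsi}{R_\text{pA}^{J/\psi}}
\newcommand{\RQQ}{R_\text{pA}^{Q\bar Q}}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title{Bounds on the ratio of forward $J/\psi$ and Drell-Yan nuclear modification factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ratio of the nuclear modification factors of $J/\psi$ and Drell-Yan production has been proposed as a test of the origin of forward $J/\psi$ suppression. In the saturation approach it was found numerically to be close to unity for one fit of the dipole amplitude. In the same leading order framework we prove bounds which hold for all initial conditions, all non-negative evolution kernels and all rapidities. We first show that, at large dilepton mass, Drell-Yan events can be weighted in transverse momentum so as to probe the same dipole sizes as heavy quarks. With this weight, inclusive heavy quark production obeys $(\RDY)^2\le\RQQ\le\RDY$ for every nucleus, and $\RQQ/\RDY\ge3/4$ for lead. For $J/\psi$ production on lead in the color evaporation model, with $m_c=1.5$ GeV and a positive unintegrated gluon distribution in the proton, we obtain $\frac34\RDY-0.073\le\Rpsi\le\RDY+0.073$. Without the weight the lower bound can fail.
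\end{abstract}

\maketitle

\section{Introduction}

Forward $J/\psi$ production is suppressed in proton-lead collisions at the LHC. Gluon saturation can account for this~\cite{DLM,MVZ}, but so can nuclear parton distributions and coherent energy loss. Arleo and Peigné proposed to separate these mechanisms with the ratio $\Rpsi/\RDY$, which energy loss brings down to about $0.6$ or less at rapidity 4~\cite{AP}. Ducloué computed this ratio in the saturation approach and found a value near one, with little rapidity dependence~\cite{Ducloue}. That calculation uses one parametrization of the dipole amplitude~\cite{LM} and one running coupling prescription. Other determinations of the amplitude have appeared since~\cite{CKM,CM,Korcyl}. To test saturation itself, one needs to know which values of the ratio are possible when the amplitude is left free. To our knowledge this question has not been answered.

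We address it here analytically. We construct a weighted Drell-Yan cross section which is sensitive to the same dipole sizes as heavy quark production. We then determine the region allowed for the two nuclear modification factors, and find that it depends only on the nuclear thickness function. Finally we apply this to $J/\psi$ production, and show what remains true for the unweighted ratio.

Amplitude-independent bounds in the dipole picture were derived for ratios of structure functions by Ewerz and Nachtmann~\cite{EN}, and a unitarity bound on gluon shadowing was given in Ref.~\cite{KLPS}. Our problem differs in that one cross section is linear in the dipole amplitude and the other is quadratic. We rely on the known representation of small $x$ evolution as a branching process~\cite{Mueller,Kovchegov,Munier}. Mellin methods were applied to the dipole Drell-Yan formula in Refs.~\cite{GLS,MSS}, and the recovery of the dipole amplitude from deep inelastic data is studied in Refs.~\cite{HKS,Inv}.

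\section{Formalism}

We use the framework of Refs.~\cite{Ducloue,DLM}: a collinear projectile, leading order impact factors, large $N_c$ and the optical Glauber model. Cross sections are taken at a fixed light-cone momentum fraction $x_1$ of the produced pair. The target is evaluated at a single value $x_2\le x_0$, the same for both processes. We thus neglect the variation of $x_2$ with the transverse mass inside the integrals. Like the ambiguity in $x_2$ discussed in Ref.~\cite{Ducloue}, this variation is beyond leading logarithmic accuracy.

Let $S_\text{in}(r)\in[0,1]$ be the proton dipole correlator at $x_0$. We denote by $S_n=1-N_n$ the solution of the Balitsky-Kovchegov (BK) equation~\cite{Balitsky,Kovchegov}
\begin{equation}\label{eq:bk}
\partial_y S(r)=\int\ud^2\bs r'\,K(\bs r,\bs r')\,[S(r')S(r'')-S(r)],\qquad \bs r''=\bs r-\bs r',\quad y=\ln\frac{x_0}{x_2},
\end{equation}
with initial condition $(S_\text{in})^n$. The proton corresponds to $n=1$. We require only $K\ge0$. This includes fixed coupling and the running coupling kernel~\cite{Balitsky2} used in Ref.~\cite{Ducloue}, which can be written as
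\[
K=\frac{N_c\,\alpha_s(r)}{2\pi^2\alpha_s(r')\alpha_s(r'')}\left|\alpha_s(r')\frac{\bs r'}{r'^2}+\alpha_s(r'')\frac{\bs r''}{r''^2}\right|^2 .
\]
As in numerical work, a solution means a pointwise limit of solutions with cut-off kernels, for which $\Gamma(r)=\int\ud^2\bs r'K$ is bounded. We assume color transparency in the weak form $0<N_1(r)\le Cr^a$ for some $1<a<2$.

In the Glauber model the exponent at impact parameter $\bs b$ is $AT_A(\bs b)\sigma_0/2$. Here $\sigma_0/2$ is the proton area and the thickness $T_A$ is normalized to one. Where this exponent is below one, Refs.~\cite{LM,Ducloue} set the nuclear modification to unity. For any cross section per unit area $\hat\sigma[S]$, the two rules combine into
\begin{equation}\label{eq:rpa}
R_\text{pA}=\left\langle\frac{\hat\sigma[S_n]}{n\,\hat\sigma[S_1]}\right\rangle,\qquad
n=\max\Big\{1,AT_A(\bs b)\frac{\sigma_0}{2}\Big\},\qquad
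\langle\,\cdots\rangle=\int\ud^2\bs b\,T_A(\bs b)\cdots .
\end{equation}
We write $\bar n=\langle n\rangle$ and $R_0=\langle1/n\rangle$.

We need one property of the evolution. For each $r$ and $y$ there is a probability measure $\mathcal P_r$ on $[0,1]$, independent of $n$, such that
\begin{equation}\label{eq:mix}
S_n(r)=\int\ud\mathcal P_r(s)\,s^n\qquad(n\ge1).
\end{equation}
In the dipole model~\cite{Mueller,Munier}, $s$ is the product of $S_\text{in}$ over the dipoles of a cascade. For a direct proof, write the cut-off equation as
\[
S(r,y)=e^{-\Gamma y}S(r,0)+\int_0^y\ud y'\,e^{-\Gamma(y-y')}\int\ud^2\bs r'\,K\,S(r',y')S(r'',y').
\]
The right-hand side is an average with non-negative weights that add up to one. Its iteration from $(S_\text{in})^n$ converges, the $k$th difference being at most $(2y\sup\Gamma)^k/k!$. Functions of $n$ of the form~(\ref{eq:mix}) are stable under products and averages. They are stable under pointwise limits too, by weak compactness of probability measures on $[0,1]$. This proves Eq.~(\ref{eq:mix}). Since $1-s\le1-s^n\le n(1-s)$, it follows that
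\begin{equation}\label{eq:Rr}
R_0\le\mathcal R(r)\equiv\frac{\langle N_n(r)/n\rangle}{N_1(r)}\le1 .
\end{equation}

The cross section for a dilepton of mass $M$ and transverse momentum $P$ is Eq.~(1) of Ref.~\cite{Ducloue}. After a change of variables it reads
\begin{equation}\label{eq:dy}
\frac{\ud\sigma}{\ud\ln x_1\,\ud M^2\,\ud^2\bs P\,\ud^2\bs b}=\frac{\alpha_{em}^2f(x_1)}{3\pi^3M^4}\int_0^\infty\frac{\ud r}{r}\,\Lambda_M(P,r)N(r),
\end{equation}
with
\begin{multline}\label{eq:LM}
\Lambda_M=r^2\int_0^{(1-x_1)M^2}\!\!\ud\varepsilon^2\,\frac{f(x_1/\alpha)}{\alpha^3f(x_1)}
\bigg\{[1+(1-\alpha)^2]\Big[\frac{\varepsilon PJ_1K_1}{P^2+\varepsilon^2}-J_0\Big(\frac{K_0}{2}-\frac{\zeta K_1}{4}\Big)\Big]\\
+2(1-\alpha)J_0\Big[\frac{\varepsilon^2K_0}{P^2+\varepsilon^2}-\frac{\zeta K_1}{4}\Big]\bigg\}.
\end{multline}
Here $\alpha=1-\varepsilon^2/M^2$, the functions $J_i$ have argument $Pr/\alpha$, and the $K_i$ have argument $\zeta=\varepsilon r/\alpha$. The projectile enters through $f(x)=\sum_qe_q^2\,x[q(x)+\bar q(x)]\ge0$. We take $f$ to be Lipschitz on $[x_1,1]$ with $f(x_1)>0$, and hold it fixed when $M\to\infty$.

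By Eq.~(\ref{eq:dy}), every Drell-Yan observable has a nuclear modification factor of the form
\begin{equation}\label{eq:Ru}
\RDY=R[u]\equiv\int\frac{\ud r}{r}\,u(r)N_1(r)\mathcal R(r),\qquad\int\frac{\ud r}{r}\,uN_1=1 ,
\end{equation}
where $u$ depends on the cuts and event weights. If $v$ is another kernel with the same normalization, we may subtract $(1+R_0)/2$ from $\mathcal R$ in $R[u]-R[v]$. Equation~(\ref{eq:Rr}) then gives
\begin{equation}\label{eq:eta}
|\RDY-R[v]|\le\eta\equiv\frac{1-R_0}{2}\int\frac{\ud r}{r}\,|u-v|\,N_1 .
\end{equation}
The mismatch $\eta$ does not involve the nuclear amplitude.

For heavy quarks of mass $m$ we start from Eqs.~(2)--(6) of Ref.~\cite{DLM}, see also Ref.~\cite{FW}. Let $z$ and $\bar z=1-z$ be the momentum fractions in the pair and $\bs\ell$ the relative transverse momentum. Set $p=z^2+\bar z^2$ and $D=\ell^2+m^2$, so that the squared pair mass is $D/(z\bar z)$. Integrating over the total transverse momentum and over pair masses below $M_\text{max}$ gives
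\begin{align}
\hat\sigma&\propto\int\ud z\int_{D\le z\bar zM_\text{max}^2}\!\!\ud^2\bs\ell\int\ud^2\bs k\,\ud^2\bs k'\,\tilde S(k)\tilde S(k')\,H(\bs\ell,z\bs k-\bar z\bs k'),\nonumber\\
H(\bs\ell,\bs\kappa)&=m^2\Big(\frac1{D'}-\frac1D\Big)^2+p\,\Big|\frac{\bs\ell-\bs\kappa}{D'}-\frac{\bs\ell}{D}\Big|^2=\frac{p\,\kappa^2}{DD'}+(1-p)m^2\Big(\frac1{D'}-\frac1D\Big)^2,\label{eq:H}
\end{align}
where $D'=(\bs\ell-\bs\kappa)^2+m^2$ and $\tilde S$ is the Fourier transform of $S$. We Fourier transform the terms containing $D'$ and use $H(\bs\ell,0)=0$. The azimuthal average of $H$ becomes $\bar H(\kappa)=\int\rho\,\ud\rho\,w_\ell(\rho)[1-J_0(\kappa\rho)]$, with
\begin{equation}\label{eq:wl}
w_\ell=E\,J_0(\ell\rho)+\frac{2p\,\ell m}{D}K_1(m\rho)J_1(\ell\rho),\qquad
E=\Big(\frac{2m^2}{D}-p\Big)K_0(m\rho)-\frac{1-p}{2}\,m\rho K_1(m\rho).
\end{equation}
Let $w(z,\rho)$ be the integral of $w_\ell$ over the allowed $\bs\ell$. Then
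\begin{equation}\label{eq:QQ}
\hat\sigma[S]\propto\int\ud\omega\,[1-S(r_1)S(r_2)],\qquad \ud\omega=w\,\ud z\,\rho\,\ud\rho,\quad r_1=z\rho,\quad r_2=\bar z\rho,
\end{equation}
and $\omega$ is symmetric under $r_1\leftrightarrow r_2$. For inclusive heavy quarks, $M_\text{max}=\infty$, one recovers the known positive weight $w=4\pi m^2(K_0^2+pK_1^2)$~\cite{KT}. The color evaporation model for $J/\psi$ production has $M_\text{max}=2m_D=3.728$ GeV, and there $w$ can be negative.

We associate with Eq.~(\ref{eq:QQ}) the kernel
\begin{equation}\label{eq:v}
v(r)=\frac1Z\int_0^1\ud z\,\Big[\rho^2w(z,\rho)\big(1+S_1(\bar z\rho)\big)\Big]_{\rho=r/z},\qquad Z=\int\ud\omega\,[1-S_1(r_1)S_1(r_2)].
\end{equation}
It has the normalization of Eq.~(\ref{eq:Ru}), by the symmetry of $\omega$ and the identity
\begin{equation}\label{eq:id}
2(1-s_1s_2)=(1-s_1)(1+s_2)+(1-s_2)(1+s_1).
\end{equation}
The only target information in $v$ is the proton correlator. We say that a Drell-Yan observable is matched to $v$ when $\eta\to0$.

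\section{Results}

\subsection{Drell-Yan production}

We first show that matched observables exist. For any normalized $v$ with $\int|v|\,\ud r<\infty$, and any $\eta_0>0$, there is a linear combination of finitely many $P$ bins, independent of $M$, for which
\begin{equation}\label{eq:match}
\eta\le\eta_0+O(M^{-a}).
\end{equation}

At large $M$ we may set $\alpha=1$ in Eq.~(\ref{eq:LM}) and extend the integral to infinity. The $J_0$ term drops out because $\int\zeta\,\ud\zeta\,(2K_0-\zeta K_1)=0$. This leaves
\begin{equation}\label{eq:L}
\Lambda(Pr)=r^2J_1(Pr)\int_0^\infty\ud\varepsilon^2\,\frac{\varepsilon PK_1(\varepsilon r)}{P^2+\varepsilon^2},\qquad|\Lambda(x)|\le\frac{4|J_1(x)|}{x},
\end{equation}
which is the kernel of the small $x$ sea quark distribution~\cite{MXY}. In particular $\int|\Lambda|\,\ud x<\infty$.

To control the limit, treat $\alpha\in[x_1,1]$ and $\varepsilon$ as independent variables. The integrand of Eq.~(\ref{eq:LM}) is bounded by $C(1+\varepsilon r)^2K_1(\varepsilon r)$, and its Lipschitz constant in $\alpha$ by $1+Pr$ times such a bound. We have $1-\alpha=\varepsilon^2/M^2$ in the original range, and $1\le\varepsilon^2/[(1-x_1)M^2]$ in the added range. Hence
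\begin{equation}\label{eq:rate}
|\Lambda_M-\Lambda|\le C'\min\Big\{1,\frac{1+Pr}{M^2r^2}\Big\},\qquad\int\frac{\ud r}{r}\,N_1|\Lambda_M-\Lambda|=O(M^{-a}),
\end{equation}
uniformly for bounded $P$.

The main step is to show that the Mellin transform $\hat\Lambda(\gamma)=\int\ud x\,x^{2\gamma-1}\Lambda(x)$ obeys
\begin{equation}\label{eq:nozero}
|\hat\Lambda(\gamma)|\ge\frac{1}{3|\gamma|}\qquad\text{for }\ \mathrm{Re}\,\gamma=\tfrac12 .
\end{equation}
Define $\phi(t)=\int(\ud x/x)\Lambda(x)[1-J_0(\sqrt t\,x)]$. The integral $\int r\,\ud r\,J_1(Pr)J_0(kr)\,\varepsilon K_1(\varepsilon r)$ is the azimuthal average of $\hat{\bs P}\cdot(\bs P-\bs k)/[(\bs P-\bs k)^2+\varepsilon^2]$. Taking $P=1$ and $k^2=t$ we get
\[
\phi(t)=1-\frac12\int_0^\infty\frac{\ud\varepsilon^2}{1+\varepsilon^2}\bigg[1+\frac{1-t-\varepsilon^2}{\sqrt{(1+t+\varepsilon^2)^2-4t}}\bigg]
=1-\int_0^{\min(1,1/t)}\!\frac{(1-t\xi)\,\ud\xi}{1-t\xi+t\xi^2},
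\]
where we substituted $1+t+\varepsilon^2=1/\xi+t\xi$. Therefore
\begin{equation}\label{eq:phi}
\phi(t)=\int_0^1\frac{t\xi^2\,\ud\xi}{1-t\xi(1-\xi)}\quad(t\le1),\qquad
\phi(t)=1-\int_0^1\frac{\ud\chi}{t+\lambda}\quad(t\ge1),
\end{equation}
with $\chi=1-t\xi$ and $\lambda=(1-\chi)^2/\chi$. Integrating the definition of $\phi$ against $t^{-\gamma-1}$, which converges absolutely, gives
\begin{equation}\label{eq:mellin}
\hat\Lambda(\gamma)=4^\gamma\,\frac{\Gamma(1+\gamma)}{\Gamma(1-\gamma)}\int_0^\infty\ud t\,t^{-\gamma}\phi'(t).
\end{equation}
On the line $\mathrm{Re}\,\gamma=1/2$ the prefactor has modulus $2|\gamma|$.

For $t\le1$, Eq.~(\ref{eq:phi}) is a power series with positive coefficients which starts with $t/3$. This region contributes at least $\frac13\mathrm{Re}\,(1-\gamma)^{-1}=1/(6|\gamma|^2)$ to the real part of the integral in Eq.~(\ref{eq:mellin}). For $t\ge1$,
\[
t\phi'(t)=\int_0^\infty\frac{h(t\sigma)\,\ud\sigma}{(1+\sigma)^2},\qquad
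h(\lambda)=\Big|\frac{\ud\chi}{\ud\lambda}\Big|=\frac{\chi^2}{1-\chi^2},\qquad
-\frac{\ud h}{\ud\ln\lambda}=\frac{2\chi^2}{(1-\chi)(1+\chi)^3}.
\]
The last expression increases with $\chi$, so it decreases with $\lambda$. Thus $h$ is positive, decreasing and convex in $\ln\lambda$. The same then holds for $t^{1/2}\phi'(t)$ as a function of $\ln t\ge0$, and this function is integrable. By Pólya's criterion~\cite{Polya} its cosine transform is non-negative. The region $t\ge1$ therefore adds a non-negative real part, and Eq.~(\ref{eq:nozero}) follows.

Wiener's theorem~\cite{Wiener} states that the translates of an integrable function span a dense subspace of $L^1$ if its Fourier transform has no zero. We apply it to $x\Lambda(x)$ as a function of $\ln x$. It shows that finite sums $\sum_jc_j\Lambda(P_jr)$ approximate $v$ in $L^1(\ud r)$. Each $P_j$ can be replaced by a narrow bin, since translations are continuous in $L^1$. As $N_1/r$ is bounded, combining this with Eq.~(\ref{eq:rate}) proves Eq.~(\ref{eq:match}).

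At leading power the matching can be made exact whenever $\int r^3v'^2\,\ud r$ is finite. By Eq.~(\ref{eq:nozero}) and Plancherel's theorem, the equation $v(r)=\int(\ud P/P)\,W(P)\Lambda(Pr)$ is solved by
\begin{equation}\label{eq:W}
W(P)=\int_{1/2-i\infty}^{1/2+i\infty}\frac{\ud\gamma}{i\pi}\,P^{2\gamma}\,\frac{\hat v(\gamma)}{\hat\Lambda(\gamma)},\qquad
\int\frac{\ud P}{P^3}\,W^2\le\frac94\int\ud r\,r^3v'(r)^2 .
\end{equation}
The inversion thus costs at most one derivative of the known function $v$.

\subsection{Ratio of the nuclear modification factors}

We now state the central result. For $s_1,s_2\in[0,1]$ with $s_1s_2<1$, define
\begin{equation}\label{eq:FG}
F_n=\frac{(1-s_1^n)(1+s_2)+(1-s_2^n)(1+s_1)}{2n(1-s_1s_2)},\qquad
G_n=\frac{1-s_1^ns_2^n}{n(1-s_1s_2)} .
\end{equation}
Let $\mathcal K$ be the closed convex hull of the points $(\langle F_n\rangle,\langle G_n\rangle)$. It depends only on the distribution of $n$. For every symmetric $\omega\ge0$, every initial condition, every kernel $K\ge0$ and every rapidity, the point $(R[v],\RQQ)$ lies in $\mathcal K$. No smaller closed set has this property. In particular
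\begin{equation}\label{eq:main}
\boxed{\ \max\big\{R[v]^2,\ (1-\delta)R[v]\big\}\le\RQQ\le R[v]\ },\qquad
\delta=\max_{0\le s\le1}\frac{s-s^{\bar n}}{1+s}.
\end{equation}
For a matched observable $R[v]=\RDY$. For any other one, at any mass, the two differ by at most $\eta$.

To prove this we insert Eq.~(\ref{eq:mix}) into Eqs.~(\ref{eq:rpa}), (\ref{eq:Ru}), (\ref{eq:QQ}) and~(\ref{eq:v}). Using the symmetry of $\omega$ we find
\begin{equation}\label{eq:hull}
\big(R[v],\RQQ\big)=\int\frac{\ud\omega\,\ud\mathcal P_{r_1}(s_1)\,\ud\mathcal P_{r_2}(s_2)\,(1-s_1s_2)}{Z}\;\big(\langle F_n\rangle,\langle G_n\rangle\big).
\end{equation}
The measure is non-negative and has total mass one, so the point lies in $\mathcal K$. Conversely, take $y=0$ and let $\omega$ be concentrated on finitely many pairs of distinct sizes. The values of $S_\text{in}$ at these sizes are free, so every finite convex combination is reached or approached.

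The inequalities~(\ref{eq:main}) define a closed convex set. It is therefore enough to check them at the points $(\langle F_n\rangle,\langle G_n\rangle)$. Equation~(\ref{eq:id}) gives
\[
2(1-s_1s_2)(F_n-G_n)=\frac{1-s_1^n}{n}\,(s_2-s_2^n)+(1\leftrightarrow2)\ge0,
\]
which is the upper bound. The factor $(1-s_1^n)/n$ decreases with $n$, while $s_2-s_2^n$ is increasing and concave. The inequalities of Chebyshev and Jensen then yield
\[
\Big\langle\frac{1-s_1^n}{n}(s_2-s_2^n)\Big\rangle\le\Big\langle\frac{1-s_1^n}{n}\Big\rangle(s_2-s_2^{\bar n})\le\delta\,\Big\langle\frac{1-s_1^n}{n}\Big\rangle(1+s_2).
\]
Adding the term with $1\leftrightarrow2$ gives $\langle F_n-G_n\rangle\le\delta\langle F_n\rangle$.

For the quadratic bound, set
\[
t_i=\frac{1-s_i}{1+s_i},\qquad\tau_i=\frac{1-s_i^n}{1+s_i^n},\qquad c_i=\frac{1+t_i}{1+\tau_i}.
\]
Then $\tau_i\le nt_i$, because $\tanh nx\le n\tanh x$. In these variables
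\[
F_n=\frac{c_1\tau_1+c_2\tau_2}{n(t_1+t_2)},\qquad G_n=\frac{c_1c_2(\tau_1+\tau_2)}{n(t_1+t_2)} .
\]
The Cauchy-Schwarz inequality gives $F_n^2/G_n\le\Phi/[n(t_1+t_2)]$, where
\[
\Phi=\frac{c_1}{c_2}\tau_1+\frac{c_2}{c_1}\tau_2=\frac{1+t_1}{1+t_2}\,\frac{\tau_1(1+\tau_2)}{1+\tau_1}+(1\leftrightarrow2).
\]
At fixed $t_i$ this increases with both $\tau_i$, so we bound it by setting $\tau_i=nt_i$. Then $c_i$ is a decreasing function of $t_i$ and $c_i\tau_i$ an increasing one, so that
\[
\Phi-n(t_1+t_2)=\frac{(c_2-c_1)(c_2\tau_2-c_1\tau_1)}{c_1c_2}\le0 .
\]
Hence $\langle G_n\rangle\ge\langle F_n^2\rangle\ge\langle F_n\rangle^2$, which completes the proof.

The constants in Eq.~(\ref{eq:main}) cannot be improved, even for the physical weight $w$. Take $y=0$ and $S_\text{in}=s+(1-s)e^{-Q^2r^2}$ with $Q\to\infty$, which selects $s_1=s_2=s$. For a uniform thickness $n>1$ the ratio of the two factors is $(1+s^n)/(1+s)$, which reaches both $1$ and $1-\delta$. As $s\to1$ we have $(1-G_n)/(1-F_n)\to2$, so the exponent 2 cannot be lowered.

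For lead we use the parameters of Ref.~\cite{Ducloue}: $A\sigma_0/2=340.3$ fm$^2$, radius $R_A=6.491$ fm and diffuseness $d=0.54$ fm. The Woods-Saxon density is an average of hard spheres of density $\varrho_0$. Their radius has a logistic distribution with mean $R_A$ and variance $\pi^2d^2/3$, negative radii counting as zero. Hence $1/\varrho_0\ge\frac{4\pi}{3}R_A(R_A^2+\pi^2d^2)>1223$ fm$^3$, and Minkowski's inequality gives
\[
\frac{A\sigma_0}{2}\int\ud^2\bs b\,T_A^2\le\frac{A\sigma_0}{2}\,2\pi\varrho_0^2\Big(R_A^2+\frac{\pi^2d^2}{3}\Big)^2<2.66 .
\]
The fraction of nucleons beyond $b_0=7$ fm is at most $4\pi\varrho_0d\,(b_0^2+2b_0d+2d^2)\,e^{(R_A-b_0)/d}<0.124$. Also $\pi b_0^2/(A\sigma_0/2)<0.453$. Using $x(1-x)\le1/4$ for the dilute region inside $b_0$, we find
\begin{equation}\label{eq:Pb}
\bar n<2.66+\frac{0.453}{4}+0.124<3,\qquad R_0<0.453+0.124<0.58 .
\end{equation}
For $\bar n=3$ one has $\delta=\max s(1-s)=1/4$. With a matched Drell-Yan observable, lead therefore satisfies
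\begin{equation}\label{eq:lead}
\max\Big\{\frac34,\ \RDY\Big\}\le\frac{\RQQ}{\RDY}\le1
\end{equation}
at all rapidities.

\subsection{$J/\psi$ production}

In the color evaporation model we split $w=w_+-w_-$ into its positive and negative parts. Equation~(\ref{eq:v}) defines $Z_\pm$ and $v_\pm$ for each part. Set $\nu=Z_-/Z$, which depends only on the proton. Then $v=(1+\nu)v_+-\nu v_-$ and $\Rpsi=(1+\nu)R_+-\nu R_-$, where each pair $(R[v_\pm],R_\pm)$ obeys Eq.~(\ref{eq:main}). Since $R_-\le R[v_-]\le1$, we obtain
\begin{align}
(1-\delta)R[v]-\delta\nu\le\Rpsi&\le R[v]+\delta\nu,\label{eq:psi1}\\
1-\Rpsi&\le(1+\nu)\big(1-R[v_+]^2\big).\label{eq:psi2}
\end{align}
Both $R[v]$ and $R[v_+]$ are matched Drell-Yan ratios. These bounds hold for any quark mass and any $M_\text{max}$. They also hold for the $S$-wave octet channels of non-relativistic QCD~\cite{KMV}, which correspond to the two terms in the first form of $H$ at $z=1/2$, $\ell=0$.

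We now show that
\begin{equation}\label{eq:nu}
\nu<0.29\qquad\text{if }M_\text{max}\le\tfrac52m\ \text{ and }\ \tilde S_1\ge0 .
\end{equation}
The mass condition covers the $J/\psi$ with $m_c=1.5$ GeV and the $\Upsilon$ with $4.5\le m_b\le4.8$ GeV. Positivity is needed only for the proton, and is reported in Ref.~\cite{DLM} for the fit of Ref.~\cite{LM}. For lead, Eqs.~(\ref{eq:psi1}) and~(\ref{eq:psi2}) then become
\begin{equation}\label{eq:psiPb}
\boxed{\ \tfrac34R[v]-0.073\le\Rpsi\le R[v]+0.073,\qquad 1-\Rpsi\le1.29\,\big(1-R[v_+]^2\big)\ }.
\end{equation}

To prove Eq.~(\ref{eq:nu}) we set $m=1$. The mass cut gives $1-p\ge8D/25$, so $\ell\le3/4$ and $1/2\le p\le0.68$. Let $T=\rho K_1/K_0$ and $\beta=\ell^2/D$. By the integral representation of $K_i$, the difference $T-\rho$ is the mean of $x>0$ with weight $e^{-x}[x(x+2\rho)]^{-1/2}$. It therefore increases with $\rho$, and it exceeds $0.4$ at $\rho=1$. The equation $T=6$ has the single root $\rho_0\simeq5.519$. We bound the negative part $w_{\ell-}$ of Eq.~(\ref{eq:wl}) on each side of the first zero $j_0\simeq2.405$ of $J_0$.

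For $\ell\rho\le j_0$ we have $J_1(\ell\rho)\ge\ell\rho J_0(\ell\rho)/2$, so
\[
w_\ell\ge J_0K_0B,\qquad B=2-p-2\beta-T\Big(\frac{1-p}{2}-p\beta\Big).
\]
The function $B$ is linear in $T$ and positive at $T=0$ and $T=4$. For $T\ge4$ it increases with $p$, and setting $p=1/2$ gives $B\ge(1-2\beta)(6-T)/4$. Thus
\begin{equation}\label{eq:reg1}
w_{\ell-}\le\tfrac12(1-2\beta)\max\{0,\tfrac12\rho K_1-3K_0\}.
\end{equation}
This contributes only if $\rho>\rho_0$, which requires $\ell<0.44$.

For $\ell\rho\ge j_0$ we have $E\le0$. Indeed, by the mass cut this holds when $T\ge2+\frac{25}{4}(1-\ell^2)/D^2$. Since $T\ge2.4/\ell+0.4$, it suffices that
\[
1.6\,\ell+\frac{25}{4}\,\frac{\ell(1-\ell^2)}{(1+\ell^2)^2}\le2.4 .
\]
The second term has its maximum $25/16$ at $\ell=\sqrt2-1$ and then decreases. On the intervals with endpoints $0$, $0.5$, $0.55$, $0.6$, $0.68$, $0.75$, the sum is therefore at most $2.37$, $2.38$, $2.38$, $2.39$ and $2.27$. So $w_\ell$ can be negative only where $J_1<0$ or $J_0>0$. The first case requires $\rho>3.83/\ell>5.1$, and $J_1>-0.347$. The second requires $\rho>5.52/\ell\ge7.36$. There $J_0<0.301$ and $|E|/p\le\frac12\rho K_1-1.56K_0$.

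We need three integrals. They follow from tabulated values of $K_0$, $K_1$ and the relations
\begin{gather*}
\int_x^\infty\!\rho^3K_0\,\ud\rho=(x^3+4x)K_1+2x^2K_0,\qquad
\int_x^\infty\!\rho^4K_1\,\ud\rho=x^4K_0+4\int_x^\infty\!\rho^3K_0\,\ud\rho,\\
\int_x^\infty\!\rho^3K_1\,\ud\rho\le(x^3+3x+3)K_0+3x^2K_1 .
\end{gather*}
One finds
\[
\int_{\rho_0}^\infty\!\rho^3\big(\tfrac12\rho K_1-3K_0\big)\ud\rho<0.412,\qquad
\int_{5.1}^\infty\!\rho^3K_1\,\ud\rho<0.782,\qquad
\int_{7.36}^\infty\!\rho^3\big(\tfrac12\rho K_1-1.56K_0\big)\ud\rho<0.497 .
\]

On the support of $w_{\ell-}$ we have $\rho\ge5.1$. Since $1-J_0(x)\le\min(x^2/4,\,1.403)$, this gives $1-J_0(\kappa\rho)\le\frac14\rho^2\min(\kappa^2,c)$ with $c=0.216$. On the other hand, the second form of Eq.~(\ref{eq:H}) and Jensen's inequality give
\[
\bar H(\kappa)\ge\frac{p\,\kappa^2}{D(D+\kappa^2)}\ge\frac{p\min(\kappa^2,c)}{D(D+c)}.
\]
Collecting these bounds,
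\begin{align*}
\frac{\int\rho\,\ud\rho\,w_{\ell-}[1-J_0(\kappa\rho)]}{\bar H(\kappa)}&\le\frac{D(D+c)}{4p}\int\rho^3w_{\ell-}\,\ud\rho\\
&\le0.126\,\theta(0.44-\ell)+(D+c)(0.136\,\ell+0.0375\,D).
\end{align*}
The first term comes from Eq.~(\ref{eq:reg1}), using $(1-2\beta)D(D+c)\le1+c$. The second increases with $\ell$. It is below $0.148$ at $\ell=0.44$ and below $0.286$ at $\ell=3/4$, so the sum is always below $0.286$. Finally, $\tilde S_1\ge0$ makes $S_1(z\rho)S_1(\bar z\rho)$ an average of $J_0(\kappa\rho)$ over $\kappa$. We average over $\kappa$, integrate over $z$ and $\bs\ell$, and use $w_-\le\int\ud^2\bs\ell\,w_{\ell-}$. This proves Eq.~(\ref{eq:nu}).

\subsection{Unweighted ratio and comparison with energy loss}

Integrating Eq.~(\ref{eq:dy}) over all $P$ with no weight gives the standard positive kernel~\cite{KRT}
\begin{equation}\label{eq:uincl}
u(r)\propto r^2\int_0^{(1-x_1)M^2}\!\ud\varepsilon^2\,\varepsilon^2\,\frac{f(x_1/\alpha)}{\alpha^3}\Big\{[1+(1-\alpha)^2]K_1^2(\zeta)+2(1-\alpha)K_0^2(\zeta)\Big\}.
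\end{equation}
The region $\zeta\le1$ shows that $(1+r^2)u$ has a positive lower bound. The $J/\psi$ kernel $v_+$ is bounded and decays exponentially, so $\sup_r(v_+/u)$ is finite. As $1-\mathcal R\ge0$, Eq.~(\ref{eq:psi2}) implies
\begin{equation}\label{eq:deficit}
1-\Rpsi\le2(1+\nu)\,\sup_r\frac{v_+(r)}{u(r)}\;\big(1-\RDY\big).
\end{equation}
This holds at any finite $M$, with a coefficient that does not depend on the nucleus. In this framework the $J/\psi$ cannot be suppressed while Drell-Yan production is left unmodified.

The coefficient in Eq.~(\ref{eq:deficit}) can however be large, and the unweighted ratio does not obey Eq.~(\ref{eq:psiPb}) in general. Take $y=0$ and $S_\text{in}=e^{-Q^2r^2/4}$. For $Q/m\to\infty$, Eqs.~(\ref{eq:rpa}) and~(\ref{eq:QQ}) give $\Rpsi\to R_0$. Now fix a large $Q$ and let $M\to\infty$. The right-hand side of Eq.~(\ref{eq:uincl}) is bounded by a multiple of $1/r^2$ and tends to a positive multiple of it. Since $\int N_1\,\ud r/r^3$ diverges at $r=0$, the normalized weight concentrates there, where $\mathcal R\to1$. Hence $\RDY\to1$, and for lead the unweighted ratio falls below $0.58$. This hierarchy of scales is not that of Ref.~\cite{Ducloue}, so there is no conflict with its numerical result. It does show that a value near one is not a general consequence of saturation.

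The matched ratios give a test that does not depend on the fit. For example, a value $\Rpsi=0.6$ requires $R[v_+]<0.84$ by Eq.~(\ref{eq:psiPb}). The energy loss scenario of Ref.~\cite{AP} gives such a $J/\psi$ suppression with no Drell-Yan suppression, and so lies outside the allowed region. The unweighted ratio is constrained as well. It equals $\Rpsi/R[v]$ times $R[v]/\RDY$, and the second factor can be measured with Drell-Yan events alone.

\section{Conclusions}

We have obtained bounds which relate the nuclear modification of heavy quark and Drell-Yan production without reference to a particular dipole fit. BK evolution only takes averages of Glauber initial conditions, so the allowed region is the same at all rapidities. For inclusive heavy quarks on lead the matched ratio lies between $\max(3/4,\RDY)$ and one. For the $J/\psi$ the corresponding statement is Eq.~(\ref{eq:psiPb}).

These results have definite limits. They assume leading order impact factors, large $N_c$, the optical Glauber model and a common fixed $x_2$. Sudakov effects are not included, and neither are the color singlet and $P$-wave channels of non-relativistic QCD. For charm masses appreciably below $1.5$ GeV, $\nu$ must be evaluated from its definition. The matching becomes exact only at large dilepton mass. At finite mass the bounds hold with the allowance $\eta$ of Eq.~(\ref{eq:eta}), which we have not evaluated for the window $5<M<9.25$ GeV of Ref.~\cite{Ducloue}. Both $\nu$ and $\eta$ can be computed without the nuclear amplitude. A measured violation of the bounds therefore could not be removed by changing the initial condition or the running coupling while keeping the proton amplitude at $x_2$ fixed.

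\end{document}
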